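\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ch}{\C H}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lagrangian Grassmannians and the Ball]{Complex Hyperbolic
Structures on Quotients of Lagrangian Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complex hyperbolic structures on four moduli spaces of
Lagrangian subspaces.  They have dimensions 3, 5, 8 and 12, and depend
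on 3, 2, 1 and 0 weights; the last is Engel's.  In each case the heat
equation forces the periods into a ball.  We find the cone angles
along the discriminant, obtain arithmetic lattices, and determine
exactly when the monodromy is discrete in dimension~8.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec-intro}

The periods of an elliptic curve are integrals of
$\prod(s-a_j)^{-1/2}ds$, and their ratio lies in a disk.  This remains
true when the exponents are perturbed.  By allowing more points $a_j$,
Deligne and Mostow \cite{DM} obtained complex hyperbolic structures
that vary with the exponents, and lattices for special exponents.  The
highest-dimensional moduli spaces known to be ball quotients look
quite different.  These are the 10-dimensional space of cubic
threefolds, treated by Allcock, Carlson and Toledo \cite{ACT} and by
Looijenga and Swierstra \cite{LS}, and a 12-dimensional space of nodal
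Calabi-Yau threefolds found recently by Engel \cite{engel}.  Neither
construction has an exponent to vary.

In this article we show that Engel's example is the last member of a
series of hypergeometric integrals, whose other members do have
variable exponents.  One system of differential equations accounts for
all of them.

We declare each index $i=1,2,3$ to be either \emph{linear} or
\emph{cubic}, and write $k$ for the number of cubic indices.  For a
linear index we choose a rational weight $0<u_i<1/2$ and set $g_i=1$
and $S_i(s)=(s)$.  For a cubic index we set
\[
u_i=\frac13,\qquad g_i=2,\qquad
S_i(s)=\begin{pmatrix}s^3/3&s^2/2\\ s^2/2&s\end{pmatrix}.
\]
Let $g=g_1+g_2+g_3$ and $n=g_1g_2+g_1g_3+g_2g_3$, so that
$n=3,5,8,12$ for $k=0,1,2,3$.  For a complex symmetric $g\times g$
matrix $Z$, define
\begin{equation}
\label{eq-Omega}
\begin{split}
F_Z&=\det\bigl(Z-S_1(s_1)\oplus S_2(s_2)\oplus S_3(s_3)\bigr),\\
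\Omega_Z&=F_Z^{-1/2}\prod_{i\ \mathrm{linear}}s_i^{u_i-1}\;
ds_1\wedge ds_2\wedge ds_3\;.
\end{split}
\end{equation}
The matrices $Z$ form a chart of the Lagrangian Grassmannian
$\LG=\LG(g,2g)$.  The group $H=\SL_2^k\times(\C^*)^{3-k}$ acts on
$\LG$, preserving a divisor $\D$ that we call the discriminant.  We
write $U$ for $\LG-\D$.  The following summarizes
theorems~\ref{thm-main} and~\ref{thm-eight}.

\begin{theorem}
For every choice of weights, the periods of $\Omega_Z$ define a
complex hyperbolic structure on the $n$-dimensional orbifold $U/H$.
The components of $\D$ correspond to the $2^{3-k}$ ways of replacing
some of the linear weights $u_i$ by $\frac12-u_i$.  Along each
component the cone angle is $2\pi(u_1+u_2+u_3-\frac12)$, computed
after this replacement, whenever that number is positive.  If the
field
\begin{equation}
\label{eq-E}
E=\Q\bigl(e^{4\pi iu_1},e^{4\pi iu_2},e^{4\pi iu_3},
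e^{2\pi i(u_1+u_2+u_3)}\bigr)
\end{equation}
is imaginary quadratic, then the monodromy group is an arithmetic
lattice in $\PU(n,1)$.  For $n=8$ it is discrete if and only if the
linear weight is $1/6$ or $1/3$.
\end{theorem}

The cohomology containing $\Omega_Z$ is in general not of ball type,
so the point is that $\Omega_Z$ generates only a small part of it.
The reason is that $\det(Z-S)^{-1/2}$ is a Gaussian integral.  The
resulting heat equation, together with the symmetry under $H$, bounds
the derivatives of $\Omega_Z$ by the even part of a ring with Hilbert
series
\[
(1+g_1t)(1+g_2t)(1+g_3t)\;.
\]
That even part has series $1+nt^2$.  So second derivatives contribute
nothing new, and this is what puts the periods in a ball.

In section~\ref{sec-lagrangians} we study this ring and the
discriminant.  In section~\ref{sec-heat} we set up the differential
equations and give two kinds of integrals that solve them.  The first
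kind provides the Hermitian form, in section~\ref{sec-period}.  The
second provides the cone angles, in section~\ref{sec-degeneration},
and the integral structure needed for the main theorem, in
section~\ref{sec-main}.  Section~\ref{sec-groups} looks more closely
at dimensions five and eight.

For $k=3$ the integral \eqref{eq-Omega} is Engel's.  His note
\cite{engel} outlines proofs that its period map is dominant, with
monodromy of order two around $\D$, and even birational to a ball
quotient.  He isolates the relevant cohomology by means of three
genus one fibrations.  Our argument is independent of his, and for
$k=3$ it recovers dominance but not birationality.  For $k=0$, our
second kind of integral is the generalized Euler integral \cite{GKZ}
of a conic and three lines.  The families of dimensions five and eight
appear to be new.  For comparison, the families that Couwenberg,
Heckman and Looijenga \cite{CHL} attach to the exceptional reflection
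groups have dimension at most seven.  Our differential equations are
modeled on those of \cite{GKZ} and on the tautological systems of
\cite{LSY}.  The special behavior of functions like
$y^{-2/3}e^{x^3/y}$ under the Fourier transform is known; see
\cite{EKP}.

These results fall short of the two main problems of the subject.  We
do not obtain a modular interpretation of Allcock's 13-dimensional
ball quotient \cite{allcock}, or a nonarithmetic lattice in dimension
greater than three (see \cite{deraux} for dimension three).  Nor do we
prove a global Torelli theorem for the new families.

\section{Lagrangians and their discriminant}
\label{sec-lagrangians}

Here we define $H$ and $\D$ and establish the algebraic facts about
them that the rest of the paper uses.

A vector $v\in\C^g$ has one coordinate $y_i$ for each linear index,
and two coordinates $(y_i,x_i)$ for each cubic index.  Let
$W=\C^g\oplus\C^g$ be the standard symplectic space, with $p_i$ and
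$q_i$ conjugate to $y_i$ and $x_i$.  It is the orthogonal sum of
subspaces $W_i$ of dimensions $2g_i$.  A symmetric matrix $Z$ gives
the Lagrangian $L_Z=\{(v,Zv)\}$.  We write $A$ for the Pl\"ucker line
bundle on $\LG$.  The canonical bundle of $\LG$ is $A^{-g-1}$, and its
tangent space at $L$ is $S^2L^*$.

We define a cone $N_i\subset W_i$ of dimension $g_i$.  For a linear
index it is $y_ip_i=0$.  For a cubic index it is the cone over the
twisted cubic
\begin{equation}
\label{eq-twisted-cubic}
(y,x,p,q)=(1,\,-s,\,-s^3/6,\,-s^2/2)\;,
\end{equation}
whose tangent planes are the graphs of the matrices $S_i(s)$.  Its
ideal is generated by
\[
2yq+x^2,\qquad 3yp+xq,\qquad 2q^2-3xp\;.
\]
Under the Poisson bracket these three quadrics span a copy of
$\mathfrak{sl}_2$.  Let $N=N_1\times N_2\times N_3$.  The quadrics
defining $N$ span a subalgebra $\h$ of $S^2W^*=\mathfrak{sp}(W)$, and
$H$ is the corresponding subgroup of $\Sp(W)$.  The infinitesimal
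action $\h\to S^2L^*$ is restriction of quadrics to $L$.  We define
\[
U=\{L\in\LG\mid L\cap N=0\},\qquad \D=\LG-U\;.
\]

\begin{lemma}
\label{lem-ring}
If $L\in U$, then $\h\to S^2L^*$ is injective with cokernel of
dimension $n$, and $\h\cdot S^2L^*=S^4L^*$.
\end{lemma}

\begin{proof}
The ring $\C[N_i]$ is Cohen-Macaulay, with Hilbert series
$(1+g_it)/(1-t)^{g_i}$.  So $\C[N]$ is Cohen-Macaulay of dimension
$g$.  Since $L\cap N=0$, the $g$ linear equations of $L$ form a
regular sequence in it.  Therefore $\C[L]/(\h)$ has Hilbert series
$\prod(1+g_it)$.  It has dimension $n$ in degree two and vanishes in
degree four.  Injectivity follows from $\dim\h=3+2k=g(g+1)/2-n$.
\end{proof}

The cone $N$ has $2^{3-k}$ components $N_\e$, given by choosing an
axis in each linear $W_i$.  We write $\D_\e$ for the set of $L$ with
$L\cap N_\e\neq0$.  The transformations
\begin{equation}
\label{eq-flip}
(y_i,p_i)\mapsto(p_i,-y_i)\qquad(i\hbox{ linear})
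\end{equation}
normalize $H$ and permute the components transitively.  So it is
enough to study the component $N_+$ on which $p_i=0$ for all linear
$i$.  For this purpose we introduce the function
\begin{equation}
\label{eq-G}
G_Z(v)=v^TZv+\sum_{i\ \mathrm{cubic}}\frac{x_i^3}{3y_i}\;,
\end{equation}
which is homogeneous of degree two.  If $y_1y_2y_3\neq0$, then
\eqref{eq-twisted-cubic} shows that $(v,Zv)\in N_+$ if and only if
$v$ is a critical point of $G_Z$.  Equivalently, $[v]$ is a singular
point of the hypersurface $G_Z=0$ in $P^{g-1}$.

\begin{lemma}
\label{lem-discriminant}
Each $\D_\e$ is an irreducible divisor of degree $3^k$, and its
general point has finite stabilizer in $H$.  For general $L_Z\in\D_+$,
the hypersurface $G_Z=0$ has exactly one singular point with
$y_1y_2y_3\neq0$.  This point is a node, none of its coordinates
vanish, and the associated critical value is a local equation for
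$\D_+$.
\end{lemma}

\begin{proof}
The pairs $(L,[w])$ with $w\in L\cap N_+$ form a bundle $I$ over
$PN_+$ with fiber $\LG(g-1,2g-2)$.  So $I$ is irreducible of dimension
$\dim\LG-1$.  At a general point of $I$ we have $L=L_Z$ and
$w=(v,Zv)$, with no coordinate of $v$ zero.  We may add to $Z$ any
symmetric matrix that kills $v$, so in general $[v]$ is a node.  In an
affine chart of $P^{g-1}$, the critical value is then a holomorphic
function $t(Z)$, with $dt(B)=v^TBv$.  It follows that $\D_+$ is a
divisor and that $I\to\D_+$ is generically finite.  The tangent
hyperplane of $\D_+$ determines $[v]$, so the general fiber is one
point.

The divisor $\D_+$ is the intersection of $\LG$ with the Chow
hypersurface of $PN_+$ in the ordinary Grassmannian, which has degree
$\deg N_+=3^k$.  Since the Hessian of $G_Z$ at $v$ has kernel $\C v$,
the implicit function theorem shows that the Chow hypersurface is
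smooth at $L_Z$.  Its tangent space consists of the matrices $B$, not
necessarily symmetric, with $v^TBv=0$.  So the intersection is
generically transverse, and $\deg\D_+=3^k$.

The $\D_\e$ are distinct, because the conormal direction of $\D_\e$
at a general point is the square of a general vector of $N_\e$.
Finally, the wedge product of the vector fields given by a basis of
$\h$ is a nonzero section of $\Omega^n_{\LG}\otimes A^{g+1}$.  If it
vanished on one $\D_\e$, then by symmetry it would vanish on all.  We
would get a nonzero section of $\Omega^n_{\LG}\otimes A^j$ with
$j=g+1-2^{3-k}3^k<0$.  This is impossible, since the tangent bundle of
$\LG$ is globally generated.
\end{proof}

In particular $U$ is affine.  The reductive group $H$ acts on it with
finite stabilizers, hence with closed orbits, and $U/H$ is an orbifold
of dimension $n$.

\section{The heat equation}
\label{sec-heat}

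In this section we write down a system of differential equations on
$\LG$, bound its space of solutions, and exhibit two sources of
solutions.

Let $\partial_{ab}$ be the constant vector field on the space of
symmetric matrices that satisfies $\partial_{ab}(v^TZv)=v_av_b$.  Any
function of $v^TZv$ satisfies
\begin{equation}
\label{eq-heat}
(\partial_{ab}\partial_{cd}-\partial_{ad}\partial_{cb})f=0
\qquad\hbox{for all }a,b,c,d.
\end{equation}
We call this the heat equation; it is what remains of the usual heat
equation for theta functions when only the matrix variable is kept.
The symbols of these operators span the kernel of
$S^2(S^2L^*)\to S^4L^*$.

The other equations come from quantizing $\h$.  For a linear index we
take the operator $y\partial_y+2u_i$, and for a cubic index the three
operators
\[
P_1=y\partial_x+x^2,\qquad P_2=3y\partial_y+x\partial_x+2,\qquad
P_3=\partial_x^2-3x\partial_y\;,
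\]
always in the variables belonging to that index.  Let $P$ be any of
these $3+2k$ operators and $P^t$ its formal transpose.  Applying $P^t$
to $e^{-v^TZv}$ multiplies it by an even polynomial in $v$ of degree
at most two.  So there is a unique first-order operator $D_P$ in $Z$
with
\[
P^te^{-v^TZv}=D_Pe^{-v^TZv}\;.
\]
Up to a nonzero constant, its symbol is the restriction to $L_Z$ of
the corresponding element of $\h$.  By a \emph{solution} we will mean
a local holomorphic solution of \eqref{eq-heat} and
\begin{equation}
\label{eq-first-order}
D_Pf=0\qquad\hbox{for all }P.
\end{equation}

These equations make sense on all of $\LG$ if we regard $f$ as a local
section of $A^{-1/2}$.  This is the standard fact that the Weil
representation permutes the Gaussians, with automorphy factor
$\det(CZ+D)^{-1/2}$; see \cite[ch.~4]{folland}.  It shows that
\eqref{eq-heat}, which describes the span of the 2-jets of Gaussians,
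is $\Sp(W)$-invariant.  It also shows that $D_P$ is a multiple of the
Lie derivative on $A^{-1/2}$, plus the constant $2u_i-\frac12$ in the
linear case.  Since \eqref{eq-flip} negates $y_ip_i$, it carries our
system to the one with $u_i$ replaced by $\frac12-u_i$.  The sign
ambiguity in $A^{-1/2}$ disappears on projectivizing, and does not
arise in the chart of symmetric matrices.

\begin{lemma}
\label{lem-finite-type}
Solutions continue analytically along every path in $U$.  A solution
is determined by its value at any point of $U$, together with its
derivatives there in $n$ directions complementary to the $H$-orbit.
\end{lemma}

\begin{proof}
Near a point of $U$, choose vector fields $X_1,\dots,X_n$
complementary to $\h$.  By lemma~\ref{lem-ring}, the symbols of the
heat operators and the $\partial_{ab}D_P$ span $S^2(S^2L^*)$.  So the
second derivatives of a solution are linear combinations of $f$ and
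its first derivatives, with holomorphic coefficients independent of
$f$.  Using \eqref{eq-first-order} as well, we find that
$Y=(f,X_1f,\dots,X_nf)$ satisfies $dY=\Theta Y$, for a matrix $\Theta$
of holomorphic 1-forms.  This gives uniqueness.  Integrating along
rays extends a solution to any convex coordinate neighborhood on which
$\Theta$ is defined, and the extension is a solution by the identity
theorem.
\end{proof}

We write $\Sol$ for the local system of solutions.  Its rank is at
most $n+1$.

To say precisely what a period of $\Omega_Z$ is, let $m$ be a common
denominator of the weights.  Let $X_Z^\circ$ be the smooth affine
threefold given by $w^2=F_Z\neq0$ and, for linear $i$, by
$t_i^m=s_i\neq0$.  Then $\Omega_Z$ is a regular 3-form on $X_Z^\circ$,
and its periods are its integrals over compact 3-cycles with complex
coefficients.

\begin{lemma}
\label{lem-periods-solve}
The periods of $\Omega_Z$ are solutions.
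\end{lemma}

\begin{proof}
When $Z-S$ has positive-definite real part,
\[
\pi^{g/2}\det(Z-S)^{-1/2}=\int_{\mathbb{R}^g}e^{v^TSv}e^{-v^TZv}\,dv\;.
\]
So $\Omega_Z$ satisfies \eqref{eq-heat}, and we may compute
$D_P\Omega_Z$ by applying $P$ to $e^{v^TSv}$.  For a cubic index the
relevant factor is $\psi=\exp(y^2s^3/3+xys^2+x^2s)$, and
\[
P_1\psi=\partial_s\psi,\qquad P_2\psi=2\partial_s(s\psi),\qquad
P_3\psi=\partial_s(s^2\psi)\;.
\]
For a linear index,
\[
(y\partial_y+2u)\bigl(s^{u-1}e^{sy^2}\bigr)
=2\partial_s\bigl(s^ue^{sy^2}\bigr)\;.
\]
In each case $D_P\Omega_Z$ is the Lie derivative of $\Omega_Z$ along a
polynomial vector field in $s_i$.  These identities hold everywhere by
analytic continuation, so $D_P\Omega_Z$ is exact on $X_Z^\circ$.
\end{proof}

The second source of solutions is the function $G_Z$ of \eqref{eq-G}.
Set
\[
y^{-2u}=\prod_{i=1}^3y_i^{-2u_i},\qquad
\mu=\frac g2-(u_1+u_2+u_3)>0\;,
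\]
and let $\eta$ be the contraction of $dv$ with the Euler vector field.
Then $y^{-2u}G_Z^{-\mu}\eta$ has degree zero, so it is a multivalued
form on the complement of $y_1y_2y_3=0$ and $G_Z=0$ in $P^{g-1}$.  We
call its integrals over compact twisted cycles \emph{Euler integrals}.

\begin{lemma}
\label{lem-euler-solve}
The Euler integrals are solutions.
\end{lemma}

\begin{proof}
The integrand depends on $Z$ only through $v^TZv$, so it satisfies
\eqref{eq-heat}.  Direct calculation shows that every $P$ kills
\[
\phi=y^{-2u}\exp\Bigl(-\sum_{i\ \mathrm{cubic}}x_i^3/3y_i\Bigr)\;.
\]
Write $P^te^{-v^TZv}=(r_0+r_2)e^{-v^TZv}$, with $r_j$ homogeneous of
degree $j$ in $v$.  Since $P\phi=0$, integration by parts gives
\[
y^{-2u}(r_0+r_2)e^{-G_Z}
=\sum_a\frac{\partial}{\partial v_a}\bigl(M_ae^{-G_Z}\bigr)\;.
\]
For each of our operators, $M_a$ is $y^{-2u}$ times a Laurent
polynomial that is homogeneous of degree one.  Comparing degrees gives
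$y^{-2u}r_0=\sum\partial_aM_a$ and
$y^{-2u}r_2=-\sum M_a\partial_aG_Z$.  Therefore
\[
D_P\bigl(y^{-2u}G_Z^{-\mu}\bigr)
=y^{-2u}\bigl(r_0G_Z^{-\mu}+\mu r_2G_Z^{-\mu-1}\bigr)
=\sum_a\frac{\partial}{\partial v_a}\bigl(M_aG_Z^{-\mu}\bigr)\;.
\]
Since $M_aG_Z^{-\mu}$ has degree $1-g$, the product of the last
expression with $\eta$ is an exact form.
\end{proof}

\section{The period map}
\label{sec-period}

We now show that the bound of lemma~\ref{lem-finite-type} is attained,
by computing periods near a block-diagonal matrix.  The complex
hyperbolic structure then comes from the Hodge-Riemann relations.

Let $Z_0=Z_1\oplus Z_2\oplus Z_3$, where $Z_i=(1)$ for a linear index
and $Z_i=\mathrm{diag}[1/12,0]$ for a cubic one.  By
\eqref{eq-twisted-cubic}, $L_{Z_0}\in U$.  We have $F_{Z_0}=F_1F_2F_3$,
where $F_i=1-s_i$ or $(s_i^4-s_i)/12$.  The roots $a$ of $F_i$ are
simple, and the kernels of the matrices $Z_i-S_i(a)$ span $\C^{g_i}$.
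Indeed, in the cubic case the roots $0$ and $1$ give the vectors
$(0,1)$ and $(2,-1)$.

\begin{lemma}
\label{lem-rank}
The periods of $\Omega_Z$ and their analytic continuations span
$\Sol$, and $\Sol$ has rank $n+1$.
\end{lemma}

\begin{proof}
The form $\Omega_{Z_0}$ is a product of three 1-forms $\alpha_i$.
Each has nonzero integral over some closed path $\gamma_i$ on which it
is single-valued.  In the cubic case this is a period of an elliptic
curve.  In the linear case we take the Pochhammer contour, which gives
a nonzero multiple of $B(u_i,\frac12)$.  The period over
$\gamma_1\times\gamma_2\times\gamma_3$ is a solution that does not
vanish at $Z_0$.

Next, choose roots $a_1$ and $a_2$ of $F_1$ and $F_2$, with kernel
vectors $v_1$ and $v_2$.  Since the roots are simple, the numbers
$\kappa_i=v_i^TS_i'(a_i)v_i$ are nonzero.  Let $B$ be a symmetric
matrix whose diagonal blocks vanish, and suppose that
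$b=v_1^TB_{12}v_2\neq0$.  Set
\[
Z=Z_0+\tau B,\qquad s_i=a_i+\tau\sigma_i/\kappa_i\quad(i=1,2),
\qquad s_3\in\gamma_3\;.
\]
At $\tau=0$ the matrix in \eqref{eq-Omega} has kernel spanned by $v_1$
and $v_2$.  The restriction of its $\tau$-derivative to that kernel is
$\bigl(\begin{smallmatrix}-\sigma_1&b\\
b&-\sigma_2\end{smallmatrix}\bigr)$.  So
\[
F_Z=c\,\tau^2(\sigma_1\sigma_2-b^2)F_3(s_3)+O(\tau^3)
\]
with $c\neq0$.  Uniformly on compact subsets of
$\sigma_1\sigma_2\neq b^2$, we get
\[
\Omega_Z=c'\tau\,
\frac{d\sigma_1\wedge d\sigma_2}{\sqrt{\sigma_1\sigma_2-b^2}}
\wedge\alpha_3+O(\tau^2),\qquad c'\neq0\;.
\]
Let $z$ traverse a loop that starts at $0$ and encircles $b^2$ once.
The points
$(\sigma_1,\sigma_2)=(e^{i\varphi}\sqrt z,e^{-i\varphi}\sqrt z)$ sweep
out the image of a 2-sphere that misses $\sigma_1\sigma_2=b^2$.  The
square root is single-valued on the sphere, and the integral of the
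2-form over it is
\[
\pm2\pi i\int(z-b^2)^{-1/2}dz=\pm8\pi b\;.
\]
For small $\tau\neq0$, the product of this sphere with $\gamma_3$
lifts to a cycle in $X_Z^\circ$.  The cycle varies continuously when
$B$ moves in a small open set and $\tau$ in a small sector.  By
lemma~\ref{lem-finite-type}, its period extends to a solution near
$Z_0$.  This solution vanishes at $Z_0$, and its derivative in an
off-diagonal direction $B$ is a nonzero constant times
$v_1^TB_{12}v_2$.

Now vary the roots and the pair of indices.  The resulting linear
forms span the dual of the space of off-diagonal matrices, which has
dimension $n$.  Together with the first solution, we have $n+1$
independent ones.
\end{proof}

Evaluation of solutions at a point of the universal cover
$\widetilde U$ defines the period map
$\wp:\widetilde U\to P(\Sol^*)$.

\begin{theorem}
\label{thm-ball}
The local system $\Sol^*$ is irreducible and carries an invariant
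Hermitian form of signature $(n,1)$.  The period map takes values in
the ball $\ch^n$ of negative lines.  It is a submersion, and the
kernel of its derivative is the tangent space to the $H$-orbit.
\end{theorem}

\begin{proof}
By lemmas~\ref{lem-finite-type} and~\ref{lem-rank}, the value and $n$
transverse derivatives of a solution can be prescribed arbitrarily at
any point of $U$.  By \eqref{eq-first-order}, ratios of solutions are
locally constant along orbits.  This proves the last assertion.

We claim that for general $Z$, the square-integrable multiples of
$\Omega_Z$ by rational functions of $(s_1,s_2,s_3)$ are exactly its
constant multiples.  The minors of $S_i$ have degree at most $1$ or
$4$, so $F_Z$ is a section of $\mathcal{O}(g_1^2,g_2^2,g_3^2)$ on
$(P^1)^3$.  The divisor of $\Omega_Z$ is the negative of
\[
\tfrac12\,\mathrm{div}(F_Z)+\sum_{i\ \mathrm{linear}}
\Bigl((1-u_i)\{s_i=0\}+(\tfrac12+u_i)\{s_i=\infty\}\Bigr)\;.
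\]
Since this is effective, a rational function $r$ with $r\Omega_Z$
square-integrable has no poles.  For $Z=Z_0$ the displayed divisor has
normal crossings and coefficients less than one.  So it is klt for
$Z_0$, hence for general $Z$ by semicontinuity
\cite[\S9.5]{lazarsfeld}.  This says that $\Omega_Z$ is
square-integrable, and proves the claim.

Over a dense Zariski-open set $U'$ of matrices in $U$, the $X_Z^\circ$
form a topologically locally trivial family, with smooth projective
compactifications $X_Z$ equivariant under the deck group.  The form
$\Omega_Z$ transforms by a character $\chi$ of that group.  By the
claim, it is holomorphic on $X_Z$ and spans $H^{3,0}_\chi(X_Z)$.  Let
$\V$ be the smallest flat subbundle of the primitive cohomology
$H^3_{0,\chi}$ that contains $\Omega_Z$.

The kernel of $H^3_0(X_Z)\to H^3(X_Z^\circ)$ is a flat family of Hodge
substructures with no $(3,0)$ part.  Its orthogonal complement
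contains $\Omega_Z$, and therefore contains $\V$.  So $\V$ injects
into $H^3(X_Z^\circ)$, and every linear functional on it is
integration over a cycle in $X_Z^\circ$.  By
lemmas~\ref{lem-periods-solve} and~\ref{lem-rank}, this identifies
$\V$ with $\Sol^*$, and $\wp$ with the line spanned by $\Omega_Z$.

By the first paragraph, $\V$ is spanned by $\Omega_Z$ and its first
derivatives.  So Griffiths transversality gives
\[
H^{3,0}_\chi\subset\V\subset H^{3,0}_\chi\oplus H^{2,1}_{0,\chi}\;.
\]
Thus $\V$ is a complex variation of Hodge structure with Hodge numbers
$1$ and $n$.  With a suitable sign, its polarization has signature
$(n,1)$ and is negative on $\Omega_Z$.  By Deligne's theorem
\cite[1.13]{deligne}, $\V$ is a direct sum of subvariations that are
irreducible as local systems.  One of them contains the line
$H^{3,0}_\chi$, and by minimality it is all of $\V$.

We have shown that $\wp$ maps the preimage of $U'$ into the ball, so
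it maps $\widetilde U$ into the closed ball.  A submersion is an open
map, so the image lies in the open ball.
\end{proof}

\section{Degeneration along the discriminant}
\label{sec-degeneration}

The aim of this section is to describe $\wp$ near a general point of
$\D_\e$.  We use the Euler integrals, because for them the
degeneration is a single node.  Set $u_i^\e=\frac12-u_i$ if $i$ is
linear and $y_i$ vanishes on $N_\e$, and $u_i^\e=u_i$ otherwise.
Define
\[
\theta_\e=u_1^\e+u_2^\e+u_3^\e-\tfrac12\;.
\]
These numbers lie in $(-\frac12,1)$, and their average is $(k+3)/12$.

\begin{lemma}
\label{lem-node}
Let $t$ be a local equation for $\D_\e$ at a general point.  If
$\theta_\e\neq0$, then $\Sol$ has a basis $f_0,\dots,f_n$ in which
$f_0$ is $t^{\theta_\e}$ times a unit and $f_1,\dots,f_n$ are
holomorphic.  If $\theta_\e=0$, then it has a basis in which
$f_1,\dots,f_n$ and $f_0-cf_1\log t$ are holomorphic, for some
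constant $c$.
\end{lemma}

\begin{proof}
By the symmetry \eqref{eq-flip} we may take $\D_\e=\D_+$; we write
$\theta$ for $\theta_+$.  Consider Euler integrals over cycles in the
torus $(\C^*)^{g-1}\subset P^{g-1}$.  By
lemma~\ref{lem-discriminant}, the hypersurface $G_Z=0$ acquires one
node in the torus.

We check that nothing happens at infinity.  Allow the coefficients of
the $x_i^3/y_i$ to vary too; this amounts to rescaling the $x_i$.  In
the space of all coefficients, $\D_+$ sweeps out an irreducible
hypersurface.  Its conormal vector lists the values of the monomials
at the node, so it has no zero entry.  On the other hand, the locus
where $G_Z$ is degenerate along a proper face of its Newton polytope
is not dense, and is a cylinder in the direction of any monomial off
that face.  So this locus does not contain the general point of
$\D_+$.  In a suitable smooth toric compactification, $G_Z=0$
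therefore stays transverse to all the boundary strata.

We may now apply the twisted Picard-Lefschetz formula for a node
\cite{givental}, \cite{vassiliev}.  In local coordinates
$G_Z=t-\sum_{j=1}^{g-1}z_j^2$.  The local monodromy $T$ on twisted
homology has the property that the image of $T-1$ lies in the span of
one vanishing cycle $\delta$.  Integrating over $\delta$ gives
$t^\theta$ times a holomorphic function, because
$(g-1)/2-\mu=\theta$.  By the beta integral, the value of this
function at $t=0$ is a nonzero multiple of
$1/\Gamma(\mu)\Gamma(\theta+1)$, so it is a unit.

In particular some Euler integral is nonzero.  Since $\Sol$ is
irreducible, every solution is an Euler integral over a cycle in the
torus.  The integral over a $T$-invariant cycle is single-valued and
is $O(|t|^{\min(\theta,0)}\log|t|)$.  Since $\theta>-1$, it is
holomorphic.  The lemma follows.
\end{proof}

It remains to show that the holomorphic solutions do not degenerate
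along $\D_\e$.  We do this by a global count.

\begin{theorem}
\label{thm-angles}
Suppose $\theta_\e>0$.  At a general point of $\D_\e$, a transversal
to the $H$-orbit has coordinates $t,z_2,\dots,z_n$ in which $\D_\e$ is
$t=0$ and
\[
\wp=[\,t^{\theta_\e}:1:z_2:\dots:z_n\,]\;.
\]
The limit as $t\to0$ lies in $\ch^n$.  Thus the cone angle along
$\D_\e$ is $2\pi\theta_\e$, and a meridian acts by a complex
reflection with eigenvalue $e^{2\pi i\theta_\e}$.
\end{theorem}

\begin{proof}
Given a basis of solutions, consider the $n$-form
\[
\sum_j(-1)^jf_j\,df_0\wedge\dots\wedge\widehat{df_j}\wedge\dots\wedge
df_n\;.
\]
By theorem~\ref{thm-ball}, it is the contraction with a basis of $\h$
of a nowhere vanishing multivalued section $J$ of
$A^{-(n+1)/2}\otimes A^{-g-1}$ over $U$.  Monodromy multiplies $J$ by
constants.  By lemma~\ref{lem-discriminant}, the vector fields from
$\h$ remain independent at a general point of each $\D_\e$.  So
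lemma~\ref{lem-node} shows that $J$ has order $\theta_\e-1+m_\e$ along
$\D_\e$, for some integer $m_\e\geq0$.  This includes the case
$\theta_\e=0$, since the terms involving $\log t$ cancel.  Restricting
to a general line in $\LG$ gives
\[
3^k\sum_\e(\theta_\e-1+m_\e)=-\frac{n+1}{2}-(g+1)\;.
\]
For $k=0,1,2,3$ the right side is $-6$, $-8$, $-21/2$, $-27/2$.  These
are also the values of
\[
3^k\sum_\e(\theta_\e-1)=3^k2^{3-k}\,\frac{k-9}{12}\;.
\]
Therefore every $m_\e$ is zero.

If $\theta_\e>0$, then the leading coefficient of $J$ is a unit times
the Wronskian of $f_1,\dots,f_n$ along $t=0$ in the transversal.  So
this Wronskian is nonzero.  We may suppose $f_1\neq0$, take
$z_j=f_j/f_1$, and absorb a unit into $t$.  The limit points form an
open subset of a hyperplane and lie in the closed ball.  Hence they
lie in the open ball.
\end{proof}

\section{The main theorem}
\label{sec-main}

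Let $P\Gamma\subset\PU(n,1)$ be the monodromy group of $\wp$, and
recall the field $E$ from \eqref{eq-E}.

\begin{theorem}
\label{thm-main}
For all rational linear weights in $(0,\frac12)$, the period map gives
$U/H$ a complex hyperbolic structure.  It has cone angle
$2\pi\theta_\e$ along each $\D_\e$ with $\theta_\e>0$.  The group
$P\Gamma$ is generated by the images of the meridians of $\D$, and
lies in the projective isometry group of a Hermitian lattice over the
ring of integers $\mathcal{O}_E$.  If $E$ is imaginary quadratic, then
$P\Gamma$ has finite index in that group, so it is an arithmetic
lattice.  In this case $U/H\to P\Gamma\backslash\ch^n$ is a dominant
morphism with finite fibers.
\end{theorem}

\begin{proof}
The first two assertions are theorems~\ref{thm-ball}
and~\ref{thm-angles}.  Meridians generate $\pi_1(U)$ because $\LG$ is
simply connected.

Replacing a linear weight $u_i$ by $\frac12-u_i$ does not change $E$.
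So we may suppose that $\theta_+>0$.  The monodromy of the Euler
integrand consists of roots of unity in $E$.  Over a dense
Zariski-open set of matrices, the twisted homology used in
lemma~\ref{lem-node} is therefore a local system of $E$-vector spaces
with an invariant $\mathcal{O}_E$-lattice.  Its complexification maps
onto $\Sol$.  The operator $T-1$ has rank one on it, and is nonzero on
$\Sol$.

Let $M$ be the subrepresentation generated by the image of $T-1$.  By
irreducibility, $M\otimes\C$ maps onto $\Sol$.  A subrepresentation of
$M\otimes\C$ on which $T$ acts nontrivially contains the image of
$T-1$, so it is everything.  It follows that the kernel of
$M\otimes\C\to\Sol$ is the common fixed space of the conjugates of
$T$.  This space is defined over $E$.  So $\Sol$ and its dual are
defined over $E$, with invariant $\mathcal{O}_E$-lattices.  The
invariant sesquilinear forms make up a line defined over $E$, so we
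may scale the Hermitian form to be $\mathcal{O}_E$-valued.

Now suppose $E$ is imaginary quadratic.  Then the projective isometry
group is an arithmetic lattice; let $P\Gamma'$ be a torsion-free
subgroup of finite index.  A finite \'etale cover of $U$ maps
holomorphically to $P\Gamma'\backslash\ch^n$.  This map is algebraic
by Borel's theorem \cite{borel}, and dominant because it is a
submersion.  A dominant morphism of smooth varieties induces a map of
fundamental groups whose image has finite index.  So $P\Gamma$ has
finite index in the isometry group.  The fibers of
$U/H\to P\Gamma\backslash\ch^n$ are algebraic and discrete, hence
finite.
\end{proof}

\section{The monodromy groups in dimensions five and eight}
\label{sec-groups}

When $k\geq1$ the field $E$ contains $\sqrt{-3}$.  Up to permutation
and the symmetries $u_i\mapsto\frac12-u_i$, it equals $\Q(\sqrt{-3})$
in exactly the following cases.
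\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
n&\hbox{linear weights}&\theta_\e\\ \hline
12&\hbox{none}&1/2\\
8&1/6&1/3,\ 1/2\\
5&1/4,\ 1/4&1/3,\ 1/3,\ 1/3,\ 1/3\\
5&1/6,\ 1/6&1/6,\ 1/3,\ 1/3,\ 1/2\\
5&1/12,\ 1/4&1/6,\ 1/6,\ 1/2,\ 1/2\\
5&1/12,\ 1/12&0,\ 1/3,\ 1/3,\ 2/3
\end{array}
\]
Every row gives a lattice.  In the first five rows, all the
$\theta_\e$ are reciprocals of integers, which is the analogue of the
integrality condition of \cite{DM}.  For $k\geq1$ no other weights
make all the positive $\theta_\e$ reciprocals of integers.  Indeed,
for $n=8$ the two exponents have sum $5/6$, and for $n=5$ the four
exponents fall into two pairs with sum $2/3$.

A monodromy group can be discrete without this condition, as the last
row shows.  In dimension eight we can rule that out.

\begin{theorem}
\label{thm-eight}
Suppose $n=8$, and let $u$ be the linear weight.  Then $P\Gamma$ is
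discrete if and only if $u=1/6$ or $1/3$.
\end{theorem}

\begin{proof}
These two weights give lattices by theorem~\ref{thm-main}.  For the
converse we may suppose that $u\geq1/4$, so that
$\theta=\theta_+=u+1/6$ lies in $[5/12,2/3)$.  We take the third index
to be the linear one, and choose $Z$ so that
\[
G_Z=(y_1-y_3)^2+(y_2-y_3)^2+\frac{x_1^3}{3y_1}+\frac{x_2^3}{3y_2}\;.
\]
This has a $D_4$ singularity at $x_1=x_2=0$, $y_1=y_2=y_3=1$.  Varying
$Z$ deforms it versally, since in the chart $y_3=1$ we can add
multiples of $1$, $x_1$, $x_2$ and $x_1x_2$.

Let $\lambda=e^{2\pi i\theta}$.  By \cite{givental}, there are twisted
vanishing cycles $\delta_0,\dots,\delta_3$, on which the corresponding
meridians act by
\[
T_i\delta_j=\delta_j+(\lambda-1)c_{ij}\delta_i\;.
\]
Here $c_{ii}=1$, $c_{0j}c_{j0}=1/(4\sin^2\pi\theta)$ for $j=1,2,3$,
and the other $c_{ij}$ vanish.  By lemma~\ref{lem-node}, the images of
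the $\delta_i$ in $\Sol$ are nonzero, and the $T_i$ act on $\Sol$ as
complex reflections in them.  Hence
$c_{ij}=\langle\delta_j,\delta_i\rangle/\langle\delta_i,\delta_i\rangle$,
and the four norms have the same sign.  The vectors
$\delta_1,\delta_2,\delta_3$ are mutually orthogonal, and
\[
\det(c_{ij})=1-\frac{3}{4\sin^2\pi\theta}>0\;.
\]
So the $\delta_i$ span a definite subspace, and the $T_i$ have a
common fixed point in $\ch^8$.

If $P\Gamma$ is discrete, then the $T_i$ generate a finite group.
Every Galois conjugate of this group preserves a definite Hermitian
form, so every conjugate of $\det(c_{ij})$ is nonnegative.  If
$\lambda$ has order $r$, this gives $4\sin^2(\pi/r)\geq3$, so
$r\leq3$.  Since $5/12\leq\theta<2/3$, we must have $\theta=1/2$, that
is, $u=1/3$.
\end{proof}

\begin{remark}
For the lattices in dimensions five and eight, we have not determined
the degree of $U/H\to P\Gamma\backslash\ch^n$.  The completion of
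$U/H$ may contain divisors lying over loci of higher codimension in
$\LG$, like the chordal divisor of \cite{ACT}, and
theorem~\ref{thm-angles} gives no information about their cone angles.
\end{remark}

\end{document}
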